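# A short proof of the large-time asymptotics for nonlocal diffusion outside a planar hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortázar, Elgueta, Quirós and Wolanski determined the large-time behaviour, uniformly in space, of solutions of $\partial_tu=J*u-u$ outside a bounded hole in $\mathbb R^2$. We give a short, self-contained proof of their theorem, including the construction of the stationary profile. It uses the positivity and symmetry of the semigroup and the local central limit theorem in the whole plane. It needs no barriers, no matching of inner and outer expansions, and no hitting-time estimates from other work. It also removes the second-moment assumption on the data and gives a rate of convergence.

## 1. Introduction

Throughout the paper we assume the following.

- The hole $\mathcal H\subset\mathbb R^2$ is a bounded Borel set containing the disc $B_2(0)$. We put $\Omega=\mathbb R^2\setminus\mathcal H$.
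- The kernel $J\ge0$ is bounded, radial and compactly supported, with $\int J=1$.
- The datum $u_0\ge0$ is bounded, vanishes on $\mathcal H$, and satisfies $\int_\Omega u_0\log|x|\,dx<\infty$.

Since $\log|x|\ge\log2$ on $\Omega$, the datum is integrable. Let $u$ solve
$$
\partial_tu=J*u-u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathcal H,\qquad u(\cdot,0)=u_0. \tag{1}
$$
Its behaviour is described by the Gaussian
$$
\Gamma_t(x)=\frac{e^{-|x|^2/(4qt)}}{4\pi qt},\qquad q=\frac14\int|z|^2J(z)\,dz,
$$
and by the solution of the stationary problem
$$
J*\phi=\phi\ \text{ in }\Omega,\qquad \phi=0\ \text{ in }\mathcal H,\qquad \phi-\log|x|\ \text{ bounded in }\Omega. \tag{2}
$$

**Theorem.** *Problem (2) has a unique solution $\phi$. Put $M^*=\int u_0\phi$ and*
$$
\eta(t)=\frac{\log\log t}{\log t}+\int_{|y|>t^{1/4}}u_0(y)\log|y|\,dy .
$$
*There are $C$ and $t_0$, depending only on $J$, $\mathcal H$ and $u_0$, such that for all $t\ge t_0$ and $x\in\Omega$,*
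$$
\left|u(x,t)-4M^*\frac{\phi(x)\Gamma_t(x)}{(\log t)^2}\right|\le C\,\eta(t)\,\frac{\min\{\log|x|,\log t\}}{t(\log t)^2}. \tag{3}
$$

In $\mathcal H$ the left side of (3) is zero. Since $\eta(t)\to0$, we obtain
$$
\frac{t(\log t)^2}{\log|x|}\left(u(x,t)-4M^*\frac{\phi(x)\Gamma_t(x)}{(\log t)^2}\right)\longrightarrow0\quad\text{as }t\to\infty,\ \text{uniformly in }x. \tag{4}
$$

### Previous results

The limit (4) is the main theorem of Cortázar, Elgueta, Quirós and Wolanski [1, Theorem 1.2]. They assume in addition that $\mathcal H$ is open, that $J$ is $C^2$ and positive exactly on an open disc centred at the origin, and that $\int u_0|x|^2<\infty$. To my knowledge, theirs is the only previous proof for this equation.

Analogous results are known in two neighbouring settings.

- *The heat equation.* See Herraiz [2] and Collet, Martínez and San Martín [3]. Uchiyama [4] obtained uniform kernel asymptotics, with error $O(\log\log t/\log t)$ in the parabolic region, using sharp hitting-time estimates from his earlier papers. Cañizo, Gárriz and Quirós [5] obtained the better rate $O(1/\log t)$ by an entropy method. They use known heat kernel bounds and a logarithmic Sobolev hypothesis on the domain.
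- *Lattice random walks.* Kesten [6] proved a ratio limit theorem for fixed points. Uchiyama [7] gave asymptotics that are uniform in the parabolic region. His proof uses the potential kernel, local asymptotics of hitting times, and overshoot estimates.

### What is new

The main contribution is the proof, which replaces each stage of [1] as follows.

| Stage | In [1] | Here |
|---|---|---|
| Existence of $\phi$ | A subsolution, a supersolution built inductively over annuli, and an exhaustion | One telescoping integral (Lemma 2) |
| Decay of the mass | Successive decay bounds, growth of the second moment, and three spatial regions | The identity $S_t\phi=\phi$ (Lemma 3) |
| Far field | A parabolic barrier, spatial decay bounds for the free kernel, and an auxiliary heat equation | The algebraic identity (11) and Lemma 1 |
| Near field | A gradient bound for $\phi$, a second supersolution, a two-part barrier, and matching | One more application of the semigroup |

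No result of the cited papers is used. The proof also gives more than (4). The second moment of $u_0$ and the smoothness of $J$ are not needed, and the remaining logarithmic moment is necessary for $M^*$ to be finite. If $\int u_0(\log|x|)^2<\infty$, and in particular under the hypotheses of [1], the integral in $\eta$ is $O(1/\log t)$. Then (4) holds with rate $O(\log\log t/\log t)$.

### Origin of the ideas

Reading the mass off the conserved quantity $\int u\phi$ is an idea from [1], and Lemma 3 is a pointwise form of it. The picture of a path that feels the hole only near its two ends underlies [4, 7]. Denisov and Wachtel [8] construct harmonic functions as limits of killed expectations, and prove local limit theorems by splitting and reversing time.

The step that shortens the argument is (11). It bounds the effect of the hole during the long middle period by the mass lost in that period. We therefore never need to know when or where that mass is lost.

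## 2. The two semigroups

The letter $C$ denotes constants depending only on $J$, $\mathcal H$ and $u_0$. All functions are Borel, and inequalities between them hold pointwise.

Let $\chi=\mathbf 1_\Omega$ and $Kf=\chi\,(J*(\chi f))$. Define the free and the killed semigroup by
$$
P_tf=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,J^{*n}*f,\qquad S_tf=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,K^n(\chi f).
$$
Convolution with $J$ is bounded in $L^1$ and in the norm $\sup|f|/(1+|x|^2)$, so the series converge in both. Problem (1) is the linear differential equation $u'=(K-I)u$ in $L^1(\Omega)$. Hence $u(t):=u(\cdot,t)=S_tu_0$.

The series show that, for $f,h\ge0$,
$$
0\le S_tf\le P_tf,\qquad P_t1=1,\qquad \int P_tf=\int f,\qquad \int h\,S_tf=\int f\,S_th. \tag{5}
$$
Define the *survival function* and the *mass* by
$$
m_t=S_t1,\qquad M(t)=\int u(t)=\int u_0\,m_t .
$$
We have $0\le m_t\le1$ and $m_{t+\tau}=S_tm_\tau\le m_t$. Thus $m_t$ and $M(t)$ are nonincreasing in $t$.

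The operator $P_t$ is convolution with a probability measure whose second moment is $e^{-t}\sum_n\frac{t^n}{n!}4qn=4qt$. For Lipschitz $f$, (5) and the Cauchy–Schwarz inequality therefore give
$$
|S_tf(x)-f(x)m_t(x)|\le P_t\big(|f-f(x)|\big)(x)\le2\sqrt{qt}\,\operatorname{Lip}(f). \tag{6}
$$

Finally, write
$$
P_tf=e^{-t}f+W_t*f,\qquad W_t=e^{-t}\sum_{n\ge1}\frac{t^n}{n!}J^{*n}.
$$
The continuous function $J*J$ is positive on some disc $B_a(0)$, so $J^{*2n}>0$ on $B_{na}(0)$. Hence $W_t>0$ everywhere for $t>0$.

The next lemma is the standard local limit theorem without a hole (compare [9, 10]). We include the proof for completeness.

**Lemma 1.** *For $t\ge1$ we have $|W_t-\Gamma_t|\le Ct^{-2}$. In particular, $W_t\le C/t$.*

*Proof.* The Fourier transform $\hat J$ is real, belongs to $L^2$, and satisfies $1-\hat J(\xi)=q|\xi|^2+O(|\xi|^4)$. Choose $\delta>0$ such that $1-\hat J\ge q|\xi|^2/2$ for $|\xi|\le\delta$. Since $J$ is a probability density, $\theta:=\sup_{|\xi|\ge\delta}|\hat J|<1$.

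The continuous function $W_t-te^{-t}J$ has Fourier transform $F=e^{-t}(e^{t\hat J}-1-t\hat J)$, and
$$
\big|F-e^{-qt|\xi|^2}\big|\le
\begin{cases}
Ct|\xi|^4e^{-qt|\xi|^2/2}+(1+t)e^{-t},&|\xi|\le\delta,\\[2pt]
t^2e^{-(1-\theta)t}\hat J^2+e^{-qt|\xi|^2},&|\xi|>\delta.
\end{cases}
$$
The right side has integral $O(t^{-2})$, and Fourier inversion finishes the proof. ∎

## 3. The stationary solution

Let $g(x)=\log|x|$ on $\Omega$ and $g=0$ on $\mathcal H$.

**Lemma 2.** *The pointwise limit $\phi=\lim_{t\to\infty}S_tg$ exists and solves (2). Moreover, $\phi\ge0$, $|\phi-g|\le C$, and $S_t\phi=\phi$ for all $t$.*

*Proof.* Since $J$ is radial and $\log|x|$ is harmonic away from the origin, the mean value property shows that $h=Kg-g$ vanishes for large $|x|$. So $h$ is bounded and has bounded support. On the other hand,
$$
1-m_1\ge P_11-P_1\chi\ge W_1*\mathbf 1_{\mathcal H},
$$
and the last function is continuous and strictly positive. Hence $|h|\le C(1-m_1)$. Applying $S_t$ gives
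$$
|\partial_tS_tg|=|S_th|\le C(m_t-m_{t+1}).
$$
The integral of the right side telescopes:
$$
\int_0^\infty|\partial_tS_tg|\,dt\le C\int_0^1m_t\,dt\le C .
$$
Thus $|S_tg-g|\le C$, and $S_tg$ converges pointwise to a function $\phi\ge0$ with $|\phi-g|\le C$.

Dominated convergence in $S_\tau S_tg=S_{\tau+t}g$ gives $S_\tau\phi=\phi$. Differentiating at $\tau=0$ gives $K\phi=\phi$, so $\phi$ solves (2). ∎

## 4. The survival function

From now on $t$ is large and $\eta=\eta(t)$. Put
$$
\lambda=\log\sqrt t,\qquad \varepsilon=\frac{\log\lambda}{\lambda},\qquad s=\frac t{\lambda^4},\qquad p=\min\Big\{1,\frac\phi\lambda\Big\},\qquad w=\min\Big\{1,\frac g\lambda\Big\}.
$$
The function $p$ will approximate the survival function, and $w$ is the weight in which we measure errors. Since $g\ge\log2$ on $\Omega$, we have $\phi\le Cg$. Consequently,
$$
p\le Cw\ \text{ and }\ \lambda^{-2}\le C\varepsilon w\ \text{ on }\Omega,\qquad \int u_0w\le\frac C\lambda,\qquad \varepsilon\le2\eta. \tag{7}
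$$

The next lemma shows that the survival function hardly changes between the times $s$ and $t$.

**Lemma 3.** *On $\Omega$,*
$$
p-C\varepsilon w\le m_t\le m_s\le p+C\varepsilon w .
$$

*Proof. Upper bound.* Let $B$ be the disc centred at $0$ of radius $\sqrt s/\lambda=\sqrt t/\lambda^3$. On $\Omega\setminus B$,
$$
\phi\ge\lambda-3\log\lambda-C\ge\lambda(1-4\varepsilon).
$$
By Lemma 1, $S_s\mathbf 1_B\le e^{-s}+C|B|/s\le C\lambda^{-2}$. Since $\phi\ge0$, it follows that
$$
\phi=S_s\phi\ge\lambda(1-4\varepsilon)\,(m_s-C\lambda^{-2}).
$$
Together with $m_s\le1$, this gives $m_s\le(1+C\varepsilon)p+C\lambda^{-2}$. By (7), $m_s\le p+C\varepsilon w$.

*Lower bound.* Fix $x\in\Omega$, and put $\rho=\lambda\max\{|x|,\sqrt t\}$ and $A=\max\{\phi(x),\lambda\}$. Then $\log\rho\le A+\log\lambda+C$. Using $\log(|y|/\rho)\le|y|/\rho$, we get for all $y\in\Omega$
$$
\phi(y)\le C+\log\rho+\frac{|y|}\rho\le(1+2\varepsilon)A+\frac{|y|}\rho .
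$$
Apply $S_t$ in the variable $y$ and evaluate at $x$. By (6), $S_t(|\cdot|)(x)\le|x|+2\sqrt{qt}\le C\rho/\lambda$. Therefore
$$
\phi(x)\le(1+2\varepsilon)A\,m_t(x)+\frac C\lambda .
$$
Dividing by $A\ge\lambda$ gives $p(x)\le(1+2\varepsilon)m_t(x)+C\lambda^{-2}$. The upper bound shows that $m_t\le Cw$, so (7) gives $p\le m_t+C\varepsilon w$. ∎

We record three consequences.

**Survival.** On $\Omega$,
$$
m_s\le Cw,\qquad m_s-m_t\le C\varepsilon w,\qquad |m_s-p|\le C\varepsilon w. \tag{8}
$$

**Mass.** Integrating (8) against $u_0$ and using (7), we get
$$
M(s)\le\frac C\lambda,\qquad M(s)-M(t)\le\frac{C\varepsilon}\lambda,\qquad \Big|M(s)-\frac{M^*}\lambda\Big|\le\frac{C\eta}\lambda. \tag{9}
$$
For the last bound, note that $\phi(y)\le\lambda/2+C\le\lambda$ when $|y|\le t^{1/4}$. Hence
$$
0\le\frac{M^*}\lambda-\int u_0p\le\frac1\lambda\int_{|y|>t^{1/4}}u_0\phi\le\frac{C\eta}\lambda .
$$

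**Uniqueness of $\phi$.** By (8), $m_t\le Cg/\lambda\to0$ pointwise. The difference $f$ of two solutions of (2) is bounded and satisfies $Kf=f$. So $|f|=|S_tf|\le m_t\sup|f|\to0$, and $f=0$.

## 5. Proof of the estimate (3)

Put $r=t/2-s$, so that $t=s+2r+s$ and $r\ge t/4$. Let $v=u(s)$. Then $u(t-s)=S_{2r}v$ and $u(t)=S_su(t-s)$. By Lemma 1,
$$
P_rf\le\frac Ct\int f+Ce^{-t/4}\qquad\text{whenever }0\le f\le\sup u_0. \tag{10}
$$

**Step 1: remove the hole during the middle period.** The operator $D=P_r-S_r$ preserves positivity, and $D1=1-m_r$. The semigroup property gives
$$
P_{2r}v-S_{2r}v=P_r(Dv)+D(S_rv). \tag{11}
$$

For the first term, $0\le Dv\le\sup u_0$. By (5) and (9),
$$
\int Dv=M(s)-M(s+r)\le \frac{C\varepsilon}\lambda .
$$
So (10) gives $P_r(Dv)\le C\varepsilon/(t\lambda)$.

For the second term, (9) and (10) give $S_rv\le P_rv\le C/(t\lambda)$. So $D(S_rv)\le C(1-m_r)/(t\lambda)$.

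Adding the two bounds, we obtain
$$
0\le P_{2r}v-u(t-s)\le\frac C{t\lambda}\,(\varepsilon+1-m_r). \tag{12}
$$

**Step 2: replace the free evolution by a Gaussian.** Let $\psi(y)=\min\{1,|y|/\sqrt t\}$. The Gaussian satisfies
$$
\Gamma_\tau\le C\tau^{-1},\qquad |\nabla\Gamma_\tau|\le C\tau^{-3/2},\qquad |\partial_\tau\Gamma_\tau|\le C\tau^{-2}.
$$
Since $t-2r=2t\lambda^{-4}$, these bounds and Lemma 1 give, for all $x$ and $y$,
$$
|W_{2r}(x-y)-\Gamma_t(x)|\le\frac Ct\big(\lambda^{-4}+\psi(y)\big). \tag{13}
$$
By (5) and (6), and because $\sqrt{s/t}=\lambda^{-2}$,
$$
\int v\psi=\int u_0\,S_s\psi\le\int u_0\,(\psi+C\lambda^{-2})\le\frac{C\eta}\lambda .
$$
The last inequality uses $\psi\le t^{-1/4}$ for $|y|\le t^{1/4}$, and $\psi\le1\le2\lambda^{-1}\log|y|$ elsewhere.

Integrating (13) against $v(y)$, and adding the exponentially small term $e^{-2r}v$, we get
$$
|P_{2r}v-M(s)\Gamma_t|\le \frac{C\eta}{t\lambda}.
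$$
With (9) and (12), this gives
$$
\Big|u(t-s)-\frac{M^*}\lambda\Gamma_t\Big|\le\frac C{t\lambda}\,(\eta+1-m_r)\qquad\text{on }\mathbb R^2. \tag{14}
$$

**Step 3: apply $S_s$.** By (8), on $\Omega$ we have
$$
S_s1=m_s\le Cw,\qquad S_s(1-m_r)=m_s-m_{s+r}\le C\varepsilon w .
$$
Applying the positive operator $S_s$ to (14) therefore gives
$$
\Big|u(t)-\frac{M^*}\lambda S_s\Gamma_t\Big|\le\frac{C\eta\,w}{t\lambda}\qquad\text{on }\Omega. \tag{15}
$$

It remains to evaluate $S_s\Gamma_t$. Since $\phi/\lambda-p=(\phi-\lambda)_+/\lambda$,
$$
\Big|S_s\Gamma_t-\frac\phi\lambda\Gamma_t\Big|\le|S_s\Gamma_t-m_s\Gamma_t|+|m_s-p|\,\Gamma_t+\frac{(\phi-\lambda)_+}\lambda\,\Gamma_t .
$$

- The first term is at most $C\sqrt s\,t^{-3/2}=C/(t\lambda^2)$, by (6).
- The second is at most $C\varepsilon w/t$, by (8).
- The third vanishes unless $p=1$. Also $(\phi-\lambda)_+\le C+|x|/\sqrt t$ and $(1+|x|/\sqrt t)\,\Gamma_t\le C/t$. So it is at most $Cp/(t\lambda)$.

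By (7), the sum is at most $C\eta w/t$ on $\Omega$. Inserting this in (15) yields
$$
\Big|u(t)-\frac{M^*}{\lambda^2}\,\phi\,\Gamma_t\Big|\le\frac{C\eta\,w}{t\lambda}=C\eta\,\frac{\min\{\log|x|,\lambda\}}{t\lambda^2}\qquad\text{on }\Omega.
$$
Since $\lambda=\frac12\log t$, this proves (3), and with it the Theorem. ∎

## 6. Two remarks

**The far field.** The other theorem stated in the introduction of [1], Theorem 1.1, also follows from (3). Fix $\delta>0$. For large $t$ and $|x|\ge\delta\sqrt t$ we have $|\phi-\lambda|\le C_\delta+|x|/\sqrt t$, and so $|\phi-\lambda|\,\Gamma_t\le C_\delta/t$. Hence
$$
\sup_{|x|\ge\delta\sqrt t}\ t\log t\,\Big|u(x,t)-\frac{2M^*\Gamma_t(x)}{\log t}\Big|\le C_\delta\,\eta(t)\longrightarrow0 .
$$

**Signed data.** By linearity, (3) also holds for bounded data of either sign that vanish on $\mathcal H$ and satisfy $\int_\Omega|u_0|\log|x|<\infty$. One replaces $u_0$ by $|u_0|$ in the definition of $\eta$.
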